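\documentclass[10pt, a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}}
\newcommand{\cC}{\mathcal C}

\title{A short proof of large Galois images for Jacobians of genus $3$ curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Arias-de-Reyna, Armana, Karemaker, Rebolledo, Thomas and Vila proved that congruences at two auxiliary primes $p$ and $q$, imposed on the equation of a genus $3$ curve over $\Q$, can force the Galois action on the $\ell$-torsion of its Jacobian to have image $\GSp_6(\F_\ell)$. We give a short proof of their theorem which needs no classification of subgroups, no enumeration of Weil polynomials and no computer. It treats all odd primes $\ell$ alike, and weakens the hypothesis $q>1.82\ell^2$ to $q>\ell$.
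\end{abstract}

\section*{Introduction}

Fix an odd prime $\ell$, and let $C$ be a smooth projective geometrically connected curve of genus $3$ over $\Q$. The Weil pairing makes $\Jac(C)[\ell]$ a symplectic space of dimension $6$ over $\F_\ell$, on which $G_\Q=\mathrm{Gal}(\overline\Q/\Q)$ acts by similitudes. This gives a representation
$$\overline\rho_{\Jac(C),\ell}\colon G_\Q\longrightarrow \GSp_6(\F_\ell)$$
whose multiplier is the mod $\ell$ cyclotomic character. Each curve for which it is surjective solves the Inverse Galois Problem for $\GSp_6(\F_\ell)$.

If the curve is fixed and its Jacobian has geometric endomorphism ring $\Z$, then surjectivity holds for all large $\ell$, by a theorem of Serre \cite{Serre}. One may instead fix $\ell$ and ask for congruences on the equation of $C$ that guarantee surjectivity. Such congruences were found by Arias-de-Reyna, Armana, Karemaker, Rebolledo, Thomas and Vila in \cite{AAKRTV}. The purpose of this paper is to give a simpler proof of their result.

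\bigskip

We keep their terminology. A polynomial $f(x,y)$ has \emph{quartic type} if it has total degree $4$, and \emph{$3$-hyperelliptic type} if $f=y^2-g(x)$ with $\deg g\in\{7,8\}$. For an odd prime $p$, we single out one polynomial of each type:
\begin{equation}\label{eq:fp}
f_p(x,y)=\begin{cases}
y^2-x^2(x^6+x^4+x^2+1)+p & \text{($3$-hyperelliptic type)},\\
x^4+y^4+x^2-y^2+p & \text{(quartic type)}.
\end{cases}
\end{equation}

\begin{thm}\label{thm:main}
Let $\ell<q$ be odd primes. There is a polynomial $f_q\in\Z[x,y]$, of $3$-hyperelliptic or quartic type, with the following property. Let $p\notin\{2,\ell,q\}$ be a prime, and let $f_p$ be the polynomial \eqref{eq:fp} of the same type as $f_q$. If $f\in\Z[x,y]$ has this type and
$$f\equiv f_q\pmod q,\qquad f\equiv f_p\pmod{p^2},$$
then the projective curve $C/\Q$ defined by $f=0$ is smooth of genus $3$, and $\overline\rho_{\Jac(C),\ell}$ has image $\GSp_6(\F_\ell)$.
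\end{thm}

This contains \cite[Theorem 0.1]{AAKRTV}. That theorem imposes the second congruence modulo $p^3$, and covers all $q>1.82\ell^2$ when $\ell\geq13$ and one value of $q$ when $\ell\in\{5,7,11\}$. Its refinement \cite[Theorem 4.1]{AAKRTV}, which prescribes other equations at $p$, is recovered in Remark~\ref{rmk:refined}.

\bigskip

The overall plan is that of \cite{AAKRTV}, which builds on work of Le Duff \cite{LeDuff} and Hall \cite{Hall}. Inertia at $p$ supplies a transvection, Frobenius at $q$ supplies an element with irreducible characteristic polynomial and non-zero trace, and a group containing two such elements contains $\Sp_6(\F_\ell)$. We also rely on the same general theory: N\'eron models of Jacobians, and the theorems of Honda--Tate, Howe, Oort--Ueno and Serre. These are stated where they are needed. No result of \cite{AAKRTV} or of its predecessor \cite{AAKRTV14} is used. The proof becomes shorter in four places.

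After the preliminaries of Section~\ref{sec:prelim}, we obtain the transvection in Section~\ref{sec:p}. The equations \eqref{eq:fp} define regular models with integral special fibre, so there is no thickness or component group to compute.

In Section~\ref{sec:q} we pass from a Weil polynomial to a curve over $\F_q$. In \cite{AAKRTV} this goes through a study of absolute simplicity, based on a criterion of Howe and Zhu. We only need the polarisation to be geometrically indecomposable, and this holds because Frobenius would otherwise have trace zero.

Section~\ref{sec:main} contains the group theory and completes the proof. Two identities between transvections take the place of the classification of the subgroups containing a transvection.

The Weil polynomial itself is constructed in Section~\ref{sec:weil}, and this is the main simplification. In \cite{AAKRTV} its existence rests on Haloui's inequalities, on a count of quartics and sextics by discriminant and factorisation type, and on machine computations for $\ell\leq11$. We consider instead the pencil of cubics
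$$(T^2-4q)(T-1)+\lambda(T-u),\qquad \lambda\in\F_\ell^\times,$$
for a suitable $u\in\F_\ell$. It has $\ell-1$ members and only $\ell-2$ available roots, so some member is irreducible. The shape of the pencil ensures that the associated sextic is irreducible as well.

\medskip

Several of these steps have antecedents. For hyperelliptic curves, Anni and Dokchitser produce a transvection from a regular model with one node in \cite[Lemma 2.9]{AD}. For $\ell\geq5$, the group-theoretic criterion is due to Arias-de-Reyna and Kappen \cite[Corollary 2.2]{AK}. It is a consequence of the classification of Arias-de-Reyna, Dieulefait and Wiese \cite{ADW}, which belongs to a line of work including \cite{McLaughlin, Kantor}. Our direct proof borrows from \cite{ADW} the idea of a maximal subspace of directions of transvections. The passage from cubics to sextics is the norm argument familiar for self-reciprocal polynomials (see Meyn \cite{Meyn}). The closest argument to our pencil that we know is that of Wu and Zhu \cite[Proposition 3.2]{WZ}, who count roots of cubics with character sums in order to prescribe the middle coefficient of an irreducible self-reciprocal sextic. Finally, Zywina \cite{Zywina} and Anni, Lemos and Siksek \cite{ALS} exhibit individual genus $3$ curves with surjective representation at every odd $\ell$. Their results are of a different kind, since in Theorem~\ref{thm:main} the auxiliary primes are given in advance.

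\section{Geometric preliminaries}\label{sec:prelim}

\subsection{Equations for curves of genus $3$}\label{subsec:equations}

Let $R$ be a field of characteristic different from $2$, or the ring $\Z_r$ for an odd prime $r$. To a polynomial $f\in R[x,y]$ of one of the two types we attach a projective $R$-scheme $\cC_f$. For the quartic type, it is the subscheme of $\mathbb P^2_R$ cut out by the homogenisation of $f$. For $f=y^2-g(x)$, it is the double cover of $\mathbb P^1_R$ with charts $y^2=g(x)$ and $w^2=t^8g(1/t)$, where $t=1/x$ and $w=y/x^4$.

Over a field, $\cC_f$ is a geometrically connected curve of arithmetic genus $3$, which we call the projective curve defined by $f=0$. If $R=\Z_r$ and the reduction $\bar f$ has the same type as $f$, then $\cC_f$ is flat over $\Z_r$ with special fibre $\cC_{\bar f}$.

Every smooth projective geometrically connected curve of genus $3$ over a finite field of odd characteristic is of the form $\cC_f$. Indeed, its canonical map is either an embedding as a plane quartic, or a double cover of a smooth conic branched at eight geometric points; and a smooth conic over a finite field is isomorphic to $\mathbb P^1$.

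\subsection{Reduction of torsion points}

The following standard fact will serve at both auxiliary primes. We write $I_r$ for the inertia group at $r$.

\begin{pr}\label{pr:reduction}
Let $r\neq\ell$ be a prime, and let $\cC$ be a regular flat projective curve over $\Z_r$ with geometrically integral fibres and generic fibre $C$. There is an isomorphism
$$\Jac(C)[\ell]^{I_r}\cong\Pic^0(\cC_{\Fbar_r})[\ell]$$
compatible with the action of Frobenius.
\end{pr}

\begin{proof}
If $\mathcal A$ is the N\'eron model of an abelian variety $A/\Q_r$, then reduction gives an equivariant isomorphism $A[\ell]^{I_r}\cong\mathcal A(\Fbar_r)[\ell]$ \cite[Lemma 2]{ST}. Under our hypotheses, the N\'eron model of $\Jac(C)$ is $\Pic^0_{\cC/\Z_r}$ \cite[\S9.5, Theorem 1]{BLR}.
\end{proof}

\section{Local conditions at $p$}\label{sec:p}

By a \emph{transvection} of a symplectic space $V$ we mean an element of $\Sp(V)$ whose fixed space is a hyperplane.

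\begin{pr}\label{pr:p}
Let $p\neq\ell$ be an odd prime, and let $f\in\Z[x,y]$ be congruent modulo $p^2$ to one of the polynomials \eqref{eq:fp}, and of the same type. Then the curve $C/\Q$ defined by $f=0$ is smooth, and $\overline\rho_{\Jac(C),\ell}(I_p)$ contains a transvection.
\end{pr}

\begin{proof}
Consider $\cC_f$ over $\Z_p$, and let $X$ be its geometric special fibre. We first check that $X$ is integral and that its only singularity is a node at $(0,0)$.

In the hyperelliptic case $X$ is given by $y^2=x^2m(x)$, where $m=(x^8-1)/(x^2-1)$. As $p$ is odd, $m$ has six distinct non-zero roots, and the assertion follows.

In the quartic case $X$ meets the line at infinity in four distinct points, so it is smooth there. Its affine equation is $(x^4+x^2)+(y^4-y^2)=0$. Where both partial derivatives vanish, the first bracket equals $-1/4$ unless $x=0$, and the second equals $-1/4$ unless $y=0$. Hence the origin is the only singular point, and it is a node with tangents $y=\pm x$. If the quartic form factored, the two factors would meet in singular points of $X$ with total multiplicity at least $3$, whereas a node accounts for multiplicity $1$. So $X$ is integral.

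The node corresponds to the maximal ideal $\mathfrak m=(p,x,y)$ of $\Z_p[x,y]$. We have $f\equiv p\not\equiv0\pmod{\mathfrak m^2}$, so $\cC_f$ is regular at this point. At its other closed points it is smooth over $\Z_p$. Thus $\cC_f$ is regular. In particular $C$ is smooth, and hence geometrically integral.

The normalisation of $X$ has genus $2$, and $\Pic^0(X)$ is an extension of its Jacobian by $\mathbb G_m$ \cite[\S9.2, Example 8]{BLR}. Therefore $\Pic^0(X)[\ell]$ has dimension $4+1=5$. By Proposition~\ref{pr:reduction}, the fixed space of $I_p$ in $\Jac(C)[\ell]$ is a hyperplane. So some element of $I_p$ acts non-trivially and fixes this hyperplane pointwise. It preserves the Weil pairing because $p\neq\ell$, so it acts as a transvection.
\end{proof}

\section{Local conditions at $q$}\label{sec:q}

The polynomial $f_q$ will be an equation for the curve provided by the next theorem.

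\begin{thm}\label{thm:q}
Let $\ell<q$ be odd primes. There is a smooth projective geometrically connected curve $C_q$ of genus $3$ over $\F_q$ such that Frobenius acts on $\Jac(C_q)[\ell]$ with irreducible characteristic polynomial and trace $\pm1$.
\end{thm}

\begin{defn}
An \emph{ordinary Weil $q$-polynomial} is a monic polynomial in $\Z[X]$, of even degree $2g$, such that all its complex roots have absolute value $\sqrt q$ and the coefficient of $X^g$ is prime to $q$.
\end{defn}

We use two results from the literature.

\begin{thm}[Honda--Tate, Howe; {\cite[Theorems 3.3 and 1.2]{Howe}}]\label{thm:howe}
An irreducible ordinary Weil $q$-polynomial of degree $2g$ is the characteristic polynomial of Frobenius for an isogeny class of simple ordinary abelian varieties of dimension $g$ over $\F_q$. If $g$ is odd, some member of this class has a principal polarisation over $\F_q$.
\end{thm}

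\begin{thm}\label{thm:torelli}
Let $A$ be a principally polarised abelian variety of dimension $3$ over $\F_q$.
\begin{enumerate}
\item \textup{(Oort--Ueno \cite[Theorem 4]{OU}.)} Over $\Fbar_q$, the polarised variety $A$ is a product $J_1\times\dots\times J_n$ of canonically polarised Jacobians of smooth connected curves of positive genus.
\item \textup{(Serre \cite[Appendix]{Lauter}; see also \cite[Theorem 4.2]{Ritzenthaler}.)} If $n=1$, then $A$ or its quadratic twist is the Jacobian of a smooth projective geometrically connected curve over $\F_q$.
\end{enumerate}
\end{thm}

The next observation will give $n=1$. We shall use it a second time in Section~\ref{sec:main}.

\begin{lm}\label{lm:trace}
Let $\phi$ be an automorphism of a finite-dimensional vector space $V$, with irreducible characteristic polynomial and non-zero trace. If $V=V_1\oplus\dots\oplus V_n$, where the $V_i$ are non-zero and are permuted by $\phi$, then $n=1$.
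\end{lm}

\begin{proof}
If no $V_i$ were stable under $\phi$, the diagonal blocks of $\phi$ would vanish, and so would its trace. Thus some $V_i$ is stable, and $V_i=V$ by irreducibility.
\end{proof}

The last ingredient is proved in Section~\ref{sec:weil}.

\begin{pr}\label{pr:weil}
For all odd primes $\ell<q$, there is an ordinary Weil $q$-polynomial $P(X)=X^6-X^5+\cdots$ which is irreducible modulo $\ell$.
\end{pr}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
The polynomial $P$ of Proposition~\ref{pr:weil} is irreducible over $\Q$. By Theorem~\ref{thm:howe}, it belongs to a principally polarised abelian threefold $A/\F_q$. Frobenius acts on $A[\ell]$ with characteristic polynomial $P\bmod\ell$, and in particular with trace $1$.

Write $A_{\Fbar_q}=J_1\times\dots\times J_n$ as in Theorem~\ref{thm:torelli}. The factors are determined by the polarisation, by a classical argument (cf.~\cite{JKP}) which we recall. If $\Theta_i$ is a theta divisor of $J_i$, then $A_{\Fbar_q}$ has a theta divisor whose irreducible components are the $\Theta_i\times\prod_{j\neq i}J_j$. The stabiliser of the $i$-th component under translation is $B_i=\prod_{j\neq i}J_j$. The polarisation is defined over $\F_q$ and determines its theta divisor up to translation. Hence Frobenius permutes the $B_i$, and therefore also the $J_i=\bigcap_{j\neq i}B_j$.

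Lemma~\ref{lm:trace}, applied to $A[\ell]=\bigoplus_iJ_i[\ell]$, now gives $n=1$. By Theorem~\ref{thm:torelli}, there is a curve $C_q/\F_q$ whose Jacobian has characteristic polynomial $P(X)$ or $P(-X)$. Both are irreducible modulo $\ell$, and their traces are $1$ and $-1$.
\end{proof}

\begin{rmk}
We do not claim that $\Jac(C_q)$ is absolutely simple. For a simple ordinary threefold this does not follow from the trace being non-zero, contrary to what Proposition 3.4 of the arXiv version of \cite{AAKRTV} would imply. For example, let $\zeta$ be a primitive seventh root of unity, and put $\sqrt{-7}=1+2(\zeta+\zeta^2+\zeta^4)$. Then $\zeta\,(2+\sqrt{-7})$ is an ordinary Weil $11$-number of degree $6$ and trace $-9$, but its seventh power has degree $2$.
\end{rmk}

\section{Proof of the main theorem}\label{sec:main}

We begin with a direct proof of the criterion \cite[Corollary 2.2]{AK}, valid for every odd $\ell$.

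\begin{pr}\label{pr:group}
Let $V$ be a symplectic space over $\F_\ell$. Suppose that a subgroup $G\subseteq\GSp(V)$ contains a transvection, and an element $\phi$ with irreducible characteristic polynomial and non-zero trace. Then $G\supseteq\Sp(V)$.
\end{pr}

\begin{proof}
For $v\in V$ put $\tau_v(x)=x+\langle x,v\rangle v$, so that $\tau_v^k(x)=x+k\langle x,v\rangle v$ for $k\in\F_\ell$. The transvections are the $\tau_v^k$ with $v\neq0$ and $k\neq0$, and they generate $\Sp(V)$ \cite[Theorem 3.25]{Artin}. We must therefore show that
$$S=\{v\in V:\tau_v\in G\}$$
is all of $V$. As $\F_\ell$ is a prime field, $v\in S$ as soon as $\tau_v^k\in G$ for one $k\neq0$. It follows that $S$ contains a non-zero vector, and is stable under scalars and under $G$. Moreover, for $u,v\in S$:
\begin{enumerate}
\item[(a)] if $\langle u,v\rangle\neq0$, then $u+v\in S$, because $u+v=\tau_v^k(u)$ for $k=\langle u,v\rangle^{-1}$;
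\item[(b)] if $\langle u,v\rangle=0$ and $u+v\in S$, then $u-v\in S$, because $\tau_{u+v}\tau_{u-v}=\tau_u^2\tau_v^2$.
\end{enumerate}

Let $W\neq0$ be maximal among the subspaces contained in $S$. We claim that $S\subseteq W\cup W^\perp$. Let $s\in S\setminus W^\perp$, and choose $z\in W$ with $\langle s,z\rangle\neq0$. It is enough to prove that $w+s\in S$ for all $w\in W$, since then $W+\F_\ell s\subseteq S$ and maximality gives $s\in W$. If $\langle w,s\rangle\neq0$, this is (a). If $\langle w,s\rangle=0$, choose a sign $\varepsilon$ with $\langle w+\varepsilon s,z\rangle\neq0$, which is possible as $\ell$ is odd. Applying (a) twice, we get
$$(w+z)+\varepsilon s\in S,\qquad\text{and then}\qquad w+\varepsilon s=(w+z+\varepsilon s)+(-z)\in S.$$
By (b), also $w-\varepsilon s\in S$. This proves the claim.

A vector space is never the union of two proper subspaces. So for $g\in G$, the inclusion $gW\subseteq W\cup W^\perp$ forces $gW=W$ or $gW\subseteq W^\perp$. The distinct translates $W_1,\dots,W_n$ of $W$ under $G$ are thus pairwise orthogonal. Their sum is stable under $\phi$, so it is $V$. The sum is direct, since a vector in $W_i\cap\sum_{j\neq i}W_j$ is orthogonal to all of $W_1,\dots,W_n$. By Lemma~\ref{lm:trace} we have $n=1$, and so $S=W=V$.
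\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_q$ be the curve of Theorem~\ref{thm:q}. By Subsection~\ref{subsec:equations}, it is defined by a polynomial over $\F_q$ of one of the two types. Let $f_q\in\Z[x,y]$ be a lift of the same type, and let $p$, $f$ and $C$ be as in the statement.

By Proposition~\ref{pr:p}, the curve $C$ is smooth of genus $3$, and the image $G$ of $\overline\rho_{\Jac(C),\ell}$ contains a transvection. Over $\Z_q$, the scheme $\cC_f$ is flat and projective with special fibre $C_q$, so it is smooth. By Proposition~\ref{pr:reduction}, the representation is unramified at $q$, and a Frobenius element at $q$ has irreducible characteristic polynomial and trace $\pm1$. Proposition~\ref{pr:group} gives $G\supseteq\Sp_6(\F_\ell)$. The multiplier is the cyclotomic character, which maps $G_\Q$ onto $\F_\ell^\times$. Hence $G=\GSp_6(\F_\ell)$.
\end{proof}

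\begin{rmk}\label{rmk:refined}
The conclusion also holds under the conditions at $p$ of \cite[Theorem 4.1]{AAKRTV}. These require that $p^3\mid f(0,0)$, and that $f$ be congruent modulo $p^2$ to
$$y^2-x(x-p)m(x)\qquad\text{or}\qquad x^4+y^4+x^2-y^2+px,$$
where $m\bmod p$ has degree $5$ or $6$ and simple non-zero roots. The curve $C$ is smooth by the condition at $q$. As in Section~\ref{sec:p}, the special fibre at $p$ is geometrically integral with a single node.

The linear part of $f$ is $p\alpha x$ modulo $p^2$, and its quadratic part is $\beta x^2\pm y^2$ modulo $p$, for some units $\alpha,\beta\in\Z_p^\times$. By Hensel's lemma, $f$ has a critical point $Q\equiv(-p\alpha/2\beta,0)\pmod{p^2}$, and $f(Q)\equiv-p^2\alpha^2/4\beta\pmod{p^3}$. Completing squares around $Q$ gives the node the formal equation $uv=f(Q)$ over an unramified extension of $\Z_p$, so its thickness is $2$. The N\'eron model therefore has identity component $\Pic^0_{\cC_f/\Z_p}$ \cite[\S9.7, Corollary 2]{BLR} and component group of order $2$ (\cite[Chap.~10, Corollary 3.25]{Liu} and \cite[\S9.6, Proposition 10]{BLR}). As $\ell$ is odd, the fixed space of $I_p$ again has dimension $5$, and the rest of the proof is unchanged.
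\end{rmk}

\section{Constructing irreducible Weil polynomials of degree $6$}\label{sec:weil}

It remains to prove Proposition~\ref{pr:weil}. We look for $P$ in the form $X^3h(X+q/X)$ with $h$ a monic cubic, first over $\F_\ell$ and then over $\Z$.

\begin{lm}\label{lm:pencil}
Let $\ell$ be an odd prime and $q\in\F_\ell^\times$. There is an irreducible cubic $\bar h=T^3-T^2+\cdots\in\F_\ell[T]$ such that $X^3\bar h(X+q/X)$ is irreducible over $\F_\ell$.
\end{lm}

\begin{proof}
The map $x\mapsto x+q/x$ from $\F_\ell^\times$ to $\F_\ell$ omits some value $u$. It also omits $-u$, so we may assume that $u\neq1$. Since $X^2-uX+q$ has no root in $\F_\ell$, the element $u^2-4q$ is not a square. Consider the $\ell-1$ cubics
$$h_\lambda(T)=(T^2-4q)(T-1)+\lambda(T-u),\qquad\lambda\in\F_\ell^\times.$$
None of them vanishes at $1$ or at $u$, and each of the other $\ell-2$ elements of $\F_\ell$ is a root of at most one of them. So some $\bar h=h_\lambda$ has no root in $\F_\ell$, and is irreducible.

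Let $t\in\F_{\ell^3}$ be a root of $\bar h$, and let $s\in\Fbar_\ell$ satisfy $s^2=4q$. Then
$$N_{\F_{\ell^3}/\F_\ell}(t^2-4q)=\bar h(s)\,\bar h(-s)=\lambda^2(u^2-4q).$$
This is not a square in $\F_\ell$, so $t^2-4q$ is not a square in $\F_{\ell^3}$. A root $\alpha$ of $X^2-tX+q$ is therefore quadratic over $\F_{\ell^3}$. As $\F_\ell(\alpha)$ contains $t=\alpha+q/\alpha$, it has degree $6$ over $\F_\ell$. Thus $X^3\bar h(X+q/X)$ is the minimal polynomial of $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:weil}]
The cubic $\bar h$ of Lemma~\ref{lm:pencil} has non-zero constant term, so it has a lift
$$h(T)=T^3-T^2-bT+c\in\Z[T]\qquad\text{with}\qquad 0<c<\ell\leq b<2\ell.$$
The polynomial
$$P(X)=X^3h(X+q/X)=X^6-X^5+(3q-b)X^4+(c-2q)X^3+q(3q-b)X^2-q^2X+q^3$$
is irreducible modulo $\ell$. Its middle coefficient is prime to $q$, because $0<c<q$.

We have $h(0)=c>0$ and $h(1)=c-b<0$. Moreover,
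$$h(\pm2\sqrt q)=\pm2\sqrt q\,(4q-b)-(4q-c),$$
and $b<2q$ gives $2\sqrt q\,(4q-b)>4q>4q-c>0$. So the signs of $h$ alternate at the points $-2\sqrt q,\,0,\,1,\,2\sqrt q$, and $h$ has three real roots $t_1,t_2,t_3$ with $|t_i|<2\sqrt q$. Each factor of $P(X)=\prod_i(X^2-t_iX+q)$ then has two complex conjugate roots with product $q$. Hence all the roots of $P$ have absolute value $\sqrt q$.
\end{proof}

\begin{exmp}
The construction can be carried out by hand. In both of the following cases one may take $u=-1$ and $\lambda=2$.
\begin{itemize}
\item For $\ell=3$ and $q=5$, we get $h=T^3-T^2-3T+1$ and
$$P=X^6-X^5+12X^4-9X^3+60X^2-25X+125.$$
\item For $\ell=13$ and $q=17$, we get $h=T^3-T^2-14T+5$ and
$$P=X^6-X^5+37X^4-29X^3+629X^2-289X+4913.$$
\end{itemize}
\end{exmp}

\end{document}
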